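# On the energy of Electroweak Magnetic Monopoles and its consequences for stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Cho-Maison (CM) monopole is the unique absolute minimum of the renormalised electroweak energy in its magnetic sector whenever $M_H\ge M_Z$, a condition met in Nature. The competing fields need be neither symmetric nor close to the monopole, and the excess energy bounds their deviation from it. We also prove linear stability, in every angular-momentum channel and for all positive couplings, of the CM monopole, its Born-Infeld extension and the 't Hooft-Polyakov monopole. For a general non-linear hypercharge sector, linear stability holds if and only if the magnetic energy density is non-decreasing and convex. The logarithmic and exponential extensions are therefore unstable. It follows that the mechanical criteria recently applied to these monopoles are not necessary conditions for stability. All arguments are analytic.

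## I. Introduction

The magnetic pole of Dirac [1] became a smooth soliton in the work of 't Hooft and Polyakov (HP) [2]. Cho and Maison [3] later found a monopole of the electroweak theory, in which a point hypercharge pole is dressed by $W$ and Higgs fields. Yang [4] proved its existence. The point pole has infinite Coulomb energy. This can be made finite by a Higgs-dependent permittivity [5], by a Born-Infeld hypercharge term [6], or by logarithmic and exponential terms [7].

Conservation of magnetic charge does not make any of these solutions stable, because another configuration of the same charge might have lower energy. Farakos, Koutsoumbas, Mavromatos and Zarafonitis [8] approached the question through the stress tensor, following Panteleeva [9]. They found that the CM monopole and its extensions violate a local form of Laue's criterion. They interpreted this as a tendency to collapse and, for the CM solution, to spin up, and suggested decay into $W^\pm$ bosons.

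Fluctuation analyses point the other way, but are incomplete. Gervalle and Volkov [10] checked numerically that the CM monopole has no negative modes with angular momentum $j\le3$. They noted that no argument was available for its being an energy minimum. Mavromatos and Sarkar [11] gave evidence for linear stability in the Born-Infeld case, and state that it is not a proof. For the HP monopole at non-zero Higgs coupling, Baacke's analysis [12] is numerical, and we know of no proof covering all couplings.

We establish three results.

1. The HP monopole is linearly stable for every positive Higgs coupling (Theorem 1).
2. For $M_H\ge M_Z$, the CM monopole is the unique absolute energy minimum in its sector (Theorem 2). This is the main result.
3. An electroweak monopole with hypercharge energy density $U$ is linearly stable exactly when $U'\ge0$ and $U''\ge0$ (Theorem 3).

Several of our tools have precedents. The completion of squares extends that of Bogomolny [13], which gives a non-sharp lower bound on the CM mass [14]. The threshold $M_H=M_Z$ is familiar from the planar $W$ condensates of Ambjørn and Olesen [15]. Dividing by the background profile and then using Hardy's inequality is a technique from Ginzburg-Landau theory [16]. Using the translation mode as a positive solution, and comparing higher partial waves with it, follows the treatment of vortices by Gustafson and Sigal [17]. The analogue of Theorem 2 for the Abelian vortex was recently obtained by Murakami [18], using rearrangements.

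The article is organised as follows. Section II defines the energy and the stability criteria. Section III derives inequalities for the radial profiles. Section IV treats the HP monopole, in a form that also serves the electroweak case. Section V deals with the CM monopole and its extensions. Section VI compares the outcome with the mechanical criteria. Two technical steps are given in the Appendices.

## II. Energy functional and stability criteria

### A. The models

Lengths are measured in units of $1/M_W$, energies in units of $M_W/g^2$, and the Higgs doublet $\phi$ in units of its vacuum value. We set

$$b=\frac{M_H^2}{M_W^2}>0,\qquad t=\frac{g'^2}{g^2}>0,\qquad\text{so that}\qquad 1+t=\frac{M_Z^2}{M_W^2}.$$

The static bosonic energy is

$$E=\int d^3x\Big[\tfrac12|B|^2+2|D\phi|^2+\tfrac b2(|\phi|^2-1)^2+U(|G|)\Big].\tag{2.1}$$

Here $D=\nabla-\frac i2\sigma^aA^a-\frac i2Y$, $B^a=\nabla\times A^a+\frac12\epsilon^{abc}A^b\times A^c$ and $G=\nabla\times Y$. In the Standard Model, $U=|G|^2/2t$.

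The **monopole sector** consists of all smooth fields on $\mathbb R^3\setminus\{0\}$, described in Wu-Yang patches, for which $G$ has flux $4\pi$ through the spheres $S_r$ about the origin. We impose no other boundary condition. With $G_0=\hat r/r^2$, the flux condition reads

$$\oint_{S_r}(G-G_0)_r\,dS=0.\tag{2.2}$$

Hence $\oint|G|^2=\oint|G_0|^2+\oint|G-G_0|^2$ on every sphere, and the divergent Coulomb energy is the same for all fields in the sector. Removing it gives the renormalised Standard Model energy

$$E_{\rm ren}=\int e\,d^3x,\qquad e=\tfrac12|B|^2+2|D\phi|^2+\tfrac b2(|\phi|^2-1)^2+\tfrac1{2t}|G-G_0|^2.\tag{2.3}$$

### B. Unitary-gauge identities

Where $\phi\neq0$, choose the gauge $\phi=(0,H)^T$ with $H=|\phi|$, and define

$$W=A^1+iA^2,\quad Z=A^3-Y,\quad C=B^1+iB^2,\quad X=B^3,\quad J=A^2\times A^1.$$

The definitions give

$$2|D\phi|^2=2|\nabla H|^2+\tfrac12H^2(|W|^2+|Z|^2),\tag{2.4}$$

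$$X+J=\nabla\times A^3=G+\nabla\times Z,\qquad |J|\le\tfrac12|W|^2.\tag{2.5}$$

Taking the divergence of (2.5) yields $\nabla\cdot X=A^2\cdot B^1-A^1\cdot B^2$. For any real function $M$ we therefore have

$$|C|^2+M^2|W|^2=|C+iMW|^2+2M\,\nabla\cdot X.\tag{2.6}$$

Introduce the family of functionals

$$E_\kappa=\int d^3x\Big[\tfrac12|B|^2+\tfrac\kappa2|\nabla H|^2+\tfrac12H^2|W|^2+\tfrac{\kappa b}8(H^2-1)^2\Big],\qquad\kappa\ge1.\tag{2.7}$$

For $\kappa=1$ this is the Georgi-Glashow energy in unitary gauge. The electroweak energy is

$$E=E_4+\int d^3x\Big[\tfrac12H^2|Z|^2+U(|G|)\Big].\tag{2.8}$$

### C. Stability criteria

A solution is **linearly stable** if the quadratic part $Q$ of its energy is non-negative on all smooth perturbations of compact support in $\mathbb R^3\setminus\{0\}$. When the kinetic energy is positive, this says that the fluctuation operator (its Friedrichs extension) has no spectrum with $\omega^2<0$. At a solution, $Q$ is gauge invariant, so we may compute it in unitary gauge.

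A solution is an **absolute minimum** if no field in its sector has lower energy.

## III. The radial profiles

In spherical coordinates $(r,\theta,\psi)$, the HP and CM monopoles both have the form

$$W=f(r)(d\theta-i\sin\theta\,d\psi),\qquad A^3=-\cos\theta\,d\psi,\qquad H=h(r),\tag{3.1}$$

with $Y=A^3$ in the electroweak case. On such fields $E_\kappa=4\pi I_\kappa$, where

$$I_\kappa=\int_0^\infty dr\Big[f'^2+\frac{(1-f^2)^2}{2r^2}+\frac\kappa2r^2h'^2+f^2h^2+\frac{\kappa b}8r^2(h^2-1)^2\Big].$$

By "the monopole" we mean (3.1) with $(f,h)$ a non-negative minimiser of $I_\kappa$. The electroweak profiles have $\kappa=4$ and do not depend on $U$. The field equations are

$$f''=(h^2-X_0)f,\qquad (r^2h')'=\frac2\kappa f^2h-\frac b2r^2h(1-h^2),\qquad X_0\equiv\frac{1-f^2}{r^2}.\tag{3.2}$$

Appendix A shows that a minimiser exists and satisfies

$$0<f,h<1,\quad f'<0<h',\quad f(0)=h(\infty)=1,\quad f(\infty)=0,\quad \lim_{r\to0}r^2h'=0.\tag{3.3}$$

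Define

$$\mu=-f'/f>0,\qquad v=h^2-\mu^2.$$

The first equation in (3.2) becomes

$$\mu'+v=X_0.\tag{3.4}$$

**Lemma.** *For all $r>0$:*

- *(a) $\mu<h$, that is, $v>0$;*
- *(b) $r^2v\le1$, $|r^2\mu'|\le1$, $rh'\le2h/\kappa$, and $r^2h'$ is bounded;*
- *(c) $r\mu'\le\mu$.*

*Proof.* (a) Put $y=\mu-h$ and $k=1-f^2-r^2h'$, so that $k(0)=0$. By (3.2) and (3.4),

$$y'=(\mu+h)y+\frac{k}{r^2},\qquad k'=2f^2\Big(\mu-\frac h\kappa\Big)+\frac b2r^2h(1-h^2).$$

Since $\kappa\ge1$, we have $k'>0$ wherever $y\ge0$.

Suppose $y(r_1)\ge0$, and let $r_0$ be the infimum of those $r$ for which $y\ge0$ on $[r,r_1]$. If $r_0=0$, then $k(r_0)=0$. Otherwise $y(r_0)=0\le y'(r_0)$, which gives $k(r_0)\ge0$. In both cases $k(r_1)\ge0$. The two equations then keep $y$ and $k$ positive for $r>r_1$. There $y'\ge y^2$, so $y$ diverges at a finite radius, which is impossible.

(b) Put $d=v-r^{-2}$. By (3.4), $\mu'<-d$. Thus $d'=2hh'-2\mu\mu'+2r^{-3}$ is positive wherever $d>0$. If $d(r_1)>0$, it follows that $\mu'<-d(r_1)$ for all $r\ge r_1$, contradicting $\mu>0$. Hence $r^2v\le1$, and (3.4) gives $|r^2\mu'|\le1$.

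The bounds on $h'$ follow by integrating $(r^2h')'\le2f^2h/\kappa$, since $h$ increases and $\int f^2dr<\infty$.

(c) Put $z=r\mu'-\mu$. Differentiating (3.4) and using $\mu'\le X_0$ twice,

$$z'=2r\mu\mu'-2rhh'+\frac{2\mu f^2}r-2X_0\le\frac{2\mu}r-2\mu'=-\frac{2z}r.$$

So $r^2z$ is non-increasing. It tends to zero at the origin by (a) and (b). ∎

## IV. The 't Hooft-Polyakov monopole

We keep $\kappa$ general, because Section V needs the case $\kappa=4$.

**Theorem 1.** *For every $\kappa\ge1$ and $b>0$, the monopole is a linearly stable critical point of $E_\kappa$.*

For $\kappa=1$ the background is smooth at the origin in the hedgehog gauge [19]. Since $C_c^\infty(\mathbb R^3\setminus\{0\})$ is dense in the Sobolev space $H^1(\mathbb R^3)$, the conclusion then extends to all $H^1$ perturbations.

By rotational invariance, $Q$ is a sum of radial forms labelled by integers $(j,m)$ and independent of $m$. It suffices to take $m=0$, that is, perturbations independent of $\psi$. Both $E_\kappa$ and (3.1) are invariant under $\psi\to-\psi$ combined with $(A^2,A^3)\to-(A^2,A^3)$. Perturbations that are even and odd under this map therefore decouple.

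### A. Odd perturbations

These have $\delta H=0$. For $H=h$, equations (2.5), (2.6) and (3.4) give

$$\begin{aligned}\tfrac12|B|^2+\tfrac12h^2|W|^2={}&\tfrac12|C+i\mu W|^2+v\big(\tfrac12|W|^2-J_r\big)+\tfrac12|X-X_0\hat r|^2\\&+\nabla\cdot(\mu X)+v(\nabla\times A^3)_r-\tfrac12X_0^2.\end{aligned}$$

The three terms on the first line are non-negative, by (2.5) and Lemma (a), and they vanish on the monopole. A compactly supported perturbation does not change the integral of the second line. Hence $Q\ge0$ in this sector.

### B. Even perturbations

For $j\ge1$ put $c=\sqrt{j(j+1)/2}$ and $s=\sqrt{c^2-1}$. Let $P_0,P_1,P_2$ be the associated Legendre functions of degree $j$ and orders $0,1,2$, each with unit mean square on the sphere. Choose their signs so that

$$\partial_\theta P_0=-\sqrt2cP_1,\qquad(\partial_\theta+\cot\theta)P_1=\sqrt2cP_0,$$

$$(\partial_\theta-\cot\theta)P_1=-\sqrt2sP_2,\qquad(\partial_\theta+2\cot\theta)P_2=\sqrt2sP_1.$$

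The general even perturbation has five radial amplitudes:

$$A^1=\sqrt2\zeta P_1\,dr+(f+\xi P_0-\chi P_2)\,d\theta,\qquad A^2=-(f+\xi P_0+\chi P_2)\sin\theta\,d\psi,$$

$$A^3=(-\cos\theta+\sqrt2\alpha P_1\sin\theta)\,d\psi,\qquad H=h-\eta P_0.$$

For $j=1$, $\chi$ is absent. For $j=0$ only $\xi$ and $\eta$ occur, and $Q\ge0$ because $(f,h)$ minimises $I_\kappa$.

The non-zero orthonormal components of the field strength are

$$\begin{aligned}rF^1_{r\theta}&=f'+(\xi'-c\zeta)P_0-(\chi'-s\zeta)P_2,\\-rF^2_{r\psi}&=f'+(\xi'-c\zeta)P_0+(\chi'-s\zeta)P_2+2\alpha\zeta P_1^2,\\r^2F^3_{\theta\psi}&=1-f^2+2(c\alpha-f\xi)P_0-\xi^2P_0^2+\chi^2P_2^2,\\r^2F^2_{\theta\psi}&=\sqrt2(c\xi-s\chi-f\alpha)P_1+\dots,\\rF^3_{r\psi}&=\sqrt2(\alpha'-f\zeta)P_1+\dots\end{aligned}$$

The dots denote quadratic terms, which do not contribute to $Q$. With $\Lambda=f^2+\frac{\kappa b}4r^2(3h^2-1)$, we obtain $Q=4\pi Q_j$, where

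$$\begin{aligned}Q_j=\int dr\Big\{&(\xi'-c\zeta)^2+(\chi'-s\zeta)^2+(\alpha'-f\zeta)^2+\frac{2(c\alpha-f\xi)^2+(c\xi-s\chi-f\alpha)^2}{r^2}\\&+X_0(\chi^2-\xi^2)+2f'\alpha\zeta\\&+h^2(\xi^2+\chi^2+r^2\zeta^2)-4hf\xi\eta+\tfrac\kappa2r^2\eta'^2+(\kappa c^2+\Lambda)\eta^2\Big\}.\end{aligned}\tag{4.1}$$

### C. Passage to the background gauge

Take $\lambda\in C_c^\infty(0,\infty)$ and substitute

$$(\xi,\chi,\alpha,\zeta)\to(\xi+c\lambda,\ \chi+s\lambda,\ \alpha+f\lambda,\ \zeta+\lambda')\tag{4.2}$$

in (4.1). The first two lines change by

$$\int dr\Big[2f'(\alpha\lambda)'-2X_0f\alpha\lambda+(f'^2-X_0f^2)\lambda^2+ff'(\lambda^2)'\Big]=-\int dr\,h^2(2f\alpha\lambda+f^2\lambda^2),$$

where we integrated by parts and used (3.2). In terms of the new amplitudes, define

$$\Gamma=c\xi+s\chi+f\alpha-(r^2\zeta)'-r^2h^2\lambda,\qquad\widetilde Q_j=Q_j+\int dr\,\frac{\Gamma^2}{r^2}.$$

After integration by parts, all cross terms containing derivatives cancel:

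$$\begin{aligned}\widetilde Q_j=\int dr\Big\{&\xi'^2+\chi'^2+\alpha'^2+r^2\zeta'^2+r^2h^2\lambda'^2+\tfrac\kappa2r^2\eta'^2\\&+\Big(h^2+\frac{2c^2-1+3f^2}{r^2}\Big)\xi^2+\Big(h^2+X_0+\frac{2s^2}{r^2}\Big)\chi^2+\frac{2(c^2+f^2)}{r^2}\alpha^2\\&+(2c^2+1+f^2+r^2h^2)\zeta^2+h^2(2c^2-1-f^2+r^2h^2)\lambda^2+(\kappa c^2+\Lambda)\eta^2\\&-\frac4{r^2}\big[c\xi(r\zeta+f\alpha)+s\chi(r\zeta-f\alpha)\big]\\&-4\Big[\Big(\frac fr-f'\Big)\alpha\zeta+r^2hh'\zeta\lambda+h^2f\alpha\lambda+hf(\xi+c\lambda)\eta\Big]\Big\}.\end{aligned}\tag{4.3}$$

It is enough to prove $\widetilde Q_j\ge0$. To see this, hold the original amplitudes fixed and vary $\lambda$. Then $Q_j$ does not change, while

$$\frac{\Gamma}{r^2}=\frac{\Gamma|_{\lambda=0}}{r^2}-\mathcal A\lambda,\qquad\mathcal A=-\frac1{r^2}\partial_r\,r^2\partial_r+\frac{2c^2-1+f^2}{r^2}+h^2.$$

The potential in $\mathcal A$ exceeds $3/(4r^2)$. By Weyl's limit-point criterion [20], $\mathcal A$ is therefore essentially self-adjoint on $C_c^\infty(0,\infty)\subset L^2(r^2dr)$. It is also bounded below by a positive constant, so its range is dense. Thus $\int dr\,\Gamma^2/r^2$ can be made arbitrarily small.

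### D. The channel $j=1$

Here $c=1$ and $s=0$. With $y=(\xi,\alpha,\zeta,\lambda,\eta)$, the form (4.3) has the structure

$$\widetilde Q_1=\int dr\Big[\sum_i(p_iy_i'^2+d_iy_i^2)-2\sum_{i<k}a_{ik}y_iy_k\Big].$$

By (3.3), $p_i>0$ and $a_{ik}\ge0$. Appendix B verifies that the Euler-Lagrange equations of this form are solved by the translation mode

$$y^*=\Big(-f',\ \frac{1-f^2}r,\ -\frac{f'}r,\ \frac fr,\ h'\Big),\tag{4.4}$$

all of whose components are positive. Write $y_i=y_i^*w_i$. Multiplying the $i$-th equation by $y_i^*w_i^2$, integrating and summing over $i$ gives

$$\widetilde Q_1=\int dr\Big[\sum_ip_i\,y_i^{*2}\,w_i'^2+\sum_{i<k}a_{ik}\,y_i^*y_k^*\,(w_i-w_k)^2\Big]\ge0.$$

### E. The channels $j\ge2$

Evaluate $\widetilde Q_1$ on the same $(\xi,\alpha,\zeta,\lambda,\eta)$, and put $z_\pm=r\zeta\pm f\alpha$. Since $f<1$, we have $2(r^2\zeta^2+\alpha^2)\ge z_+^2+z_-^2$. Dropping the non-negative terms $\chi'^2+(h^2+X_0)\chi^2$, we find

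$$\begin{aligned}\widetilde Q_j-\widetilde Q_1\ge\int dr\Big\{&\frac{s^2(2\xi^2+z_+^2)-4(c-1)\xi z_+}{r^2}+\frac{s^2(2\chi^2+z_-^2)-4s\chi z_-}{r^2}\\&+\big[s^2(2h^2\lambda^2+\kappa\eta^2)-4(c-1)fh\lambda\eta\big]\Big\}.\end{aligned}$$

Now use $2x^2+z^2\ge2\sqrt2|xz|$. The first and third terms are non-negative because $s^2=(c+1)(c-1)\ge\sqrt2(c-1)$. The second is non-negative when $s\ge\sqrt2$, which is exactly the condition $j\ge2$. Hence $\widetilde Q_j\ge\widetilde Q_1\ge0$, and Theorem 1 is proved. ∎

## V. The Cho-Maison monopole and its extensions

In this section $\kappa=4$. We write $E_{\rm CM}=4\pi I_4[f,h]$ and $u=|\phi|/h$. A prime denotes $\partial_r$, and $\nabla_T$ is the gradient tangential to $S_r$.

### A. The CM monopole is the absolute minimum

**Theorem 2.** *Let $b\ge1+t$, that is, $M_H\ge M_Z$. Every field in the monopole sector satisfies*

$$E_{\rm ren}-E_{\rm CM}\ge\int d^3x\Big[\mathcal S+\tfrac12h^2u'^2+\tfrac32\mu^2|\nabla_Tu|^2+\frac{(|\phi|-h)^2}{36r^2}+\frac{b-1-t}2(|\phi|^2-h^2)^2\Big],\tag{5.1}$$

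*where $\mathcal S\ge0$ is defined in (5.3). Moreover, $E_{\rm ren}=E_{\rm CM}$ only for gauge transforms of the CM monopole.*

We may assume $E_{\rm ren}<\infty$. The proof first eliminates the gauge fields in favour of $|\phi|$, and then solves the remaining scalar problem along each ray from the origin.

#### 1. Elimination of the gauge fields

Split the local squared $W$ mass as $H^2=M^2+V$, where

$$M=\mu u,\qquad V=vu^2=\nu H^2,\qquad\nu=v/h^2\in(0,1).$$

Also put $N=\nabla M+V\hat r$. Where $H>0$, equations (2.5) and (2.6) give

$$\tfrac12|C|^2+\tfrac12H^2|W|^2=\tfrac12|C+iMW|^2+V\big(\tfrac12|W|^2-J_r\big)+M\nabla\cdot X+V(G-X+\nabla\times Z)_r.$$

The last two terms are rewritten using

$$\begin{aligned}M\nabla\cdot X-VX_r&=\nabla\cdot(MX)-X\cdot N,\\V(\nabla\times Z)_r&=(\nabla\times(VZ))_r-2\nu HZ\cdot(\hat r\times\nabla H),\\VG_r&=V/r^2+v(G-G_0)_r+(V-v)(G-G_0)_r.\end{aligned}$$

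Completing the squares in $X$, $HZ$ and $G-G_0$, we obtain

$$e=\mathcal S+\ell+\nabla\cdot(MX)+(\nabla\times(VZ))_r+v(G-G_0)_r,\tag{5.2}$$

where

$$\begin{aligned}\mathcal S={}&\tfrac12|C+iMW|^2+V\big(\tfrac12|W|^2-J_r\big)+\tfrac12|X-N|^2\\&+\tfrac12|HZ-2\nu\,\hat r\times\nabla H|^2+\tfrac1{2t}|G-G_0+t(V-v)\hat r|^2,\end{aligned}\tag{5.3}$$

$$\ell=2|\nabla H|^2-2\nu^2|\nabla_TH|^2-\tfrac12|N|^2+\frac V{r^2}-\frac t2(V-v)^2+\frac b2(H^2-1)^2.\tag{5.4}$$

Each term of $\mathcal S$ is non-negative and vanishes on the monopole. The function $\ell$ depends only on $H$. The last two terms of (5.2) integrate to zero over every $S_r$, by Stokes' theorem and (2.2).

Zeros of $\phi$ add no further terms. The field $H^2Z=2\,{\rm Im}(\phi^\dagger D\phi)$ is smooth. The fields $H$ and $HX=-(\phi^\dagger\sigma^a\phi)B^a/|\phi|$, extended by zero, are locally Lipschitz. So the divergence and Stokes theorems apply to $MX$ and $VZ$. The derivatives of all these fields vanish almost everywhere on $\{\phi=0\}$. On that set we define $\mathcal S$ to be the last term of (5.3). Then (5.2) holds there almost everywhere with "$\ge$" in place of "$=$", which is all we need.

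#### 2. The scalar problem

Substitute $H=hu$ in (5.4). The coefficient of $|\nabla_Tu|^2$ is

$$2h^2(1-\nu^2)-\tfrac12\mu^2=\mu^2\big(\tfrac32+2\nu\big).$$

For the radial terms, note that $N_r=(\mu u)'+vu^2$, and use

$$\begin{aligned}2r^2[(hu)']^2&=2r^2h^2u'^2-2h(r^2h')'u^2+(2r^2hh'u^2)',\\-\tfrac12r^2[(\mu u)']^2&=-\tfrac12r^2\mu^2u'^2+\tfrac12\mu(r^2\mu')'u^2-(\tfrac12r^2\mu\mu'u^2)',\\-r^2vu^2(\mu u)'&=\tfrac23\tau u^3-(\tfrac13r^2\mu vu^3)'.\end{aligned}$$

Here

$$\tau\equiv\tfrac12\mu(r^2v)'-r^2\mu'v=r\mu v+r^2\mu hh'-r^2h^2\mu'.$$

By (3.4), $(r^2\mu')'=2\mu f^2-(r^2v)'$. Together with (3.2), this shows that the terms in $r^2\ell$ proportional to $u^2$, and carrying no explicit factor of $b$ or $t$, have coefficient

$$-f^2h^2+\mu^2f^2-\tfrac12\mu(r^2v)'+v=r^2v^2-\tau.$$

Let $\ell_0$ be the value of $\ell$ at $u\equiv1$. Collecting terms gives the exact identity

$$\begin{aligned}r^2(\ell-\ell_0)={}&r^2\mu^2\big(\tfrac32+2\nu\big)|\nabla_Tu|^2+r^2\big(2h^2-\tfrac12\mu^2\big)u'^2+\tfrac13\tau(u-1)^2(2u+1)\\&+\tfrac12r^2\big[bh^4-(1+t)v^2\big](u^2-1)^2+\Theta',\end{aligned}\tag{5.5}$$

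with

$$\Theta=\big(2r^2hh'-\tfrac12r^2\mu\mu'\big)(u^2-1)-\tfrac13r^2\mu v(u^3-1).$$

By (3.3) and Lemma (a) and (c),

$$\tau\ge r\mu(v-h^2)=-r\mu^3\ge-r\mu h^2,$$

$$bh^4-(1+t)v^2=(b-1-t)h^4+(1+t)\mu^2(h^2+v)\ge(b-1-t)h^4+\mu^2h^2.$$

Put $y=r\mu(u+1)$. Since $u\ge0$,

$$\tfrac13\tau(u-1)^2(2u+1)+\tfrac12r^2\mu^2h^2(u^2-1)^2\ge\big(\tfrac12y^2-\tfrac23y\big)(H-h)^2\ge-\tfrac29(H-h)^2.\tag{5.6}$$

The radial gradient compensates this loss. We have $2h^2-\frac12\mu^2\ge\frac32h^2$, and

$$r^2h^2u'^2=h^2\Big(ru'+\frac{u-1}2\Big)^2+\Big(\frac14+\frac{rh'}h\Big)(H-h)^2-\Big[\frac r2(H-h)^2\Big]'.\tag{5.7}$$

Since $h'>0$, at least $(\frac14-\frac29)(H-h)^2=\frac1{36}(H-h)^2$ remains.

Let $\mathcal R$ be the integrand in (5.1), and let $e_0$ be the value of $e$ on the monopole. Equations (5.2) and (5.5)–(5.7) give

$$\int_{\epsilon<r<R}(e-e_0)\,d^3x\ge\int_{\epsilon<r<R}\mathcal R\,d^3x+\mathcal B(R)-\mathcal B(\epsilon),\tag{5.8}$$

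where

$$\mathcal B(r)=\oint d\Omega\Big[r^2MX_r-\mu(1-f^2)+\Theta-\frac r2(H-h)^2\Big].$$

#### 3. The surface terms

*The origin.* For $r\le1$, the Lemma and (3.4) give

$$M\le H,\qquad r^2hh'\le rh^2,\qquad r^2\mu|\mu'|\le rh^2,\qquad\mu v\le h^3.$$

Consequently, as $r\to0$,

$$|\mathcal B(r)|\le o(1)+{\rm const}\cdot r\,n(r),\qquad n(r)=\oint d\Omega\,\big(r^2|B|^2+H^2+r^2H^4\big).$$

The function $n$ is integrable on $(0,1)$ because the energy is finite. For its middle term, use Hardy's inequality $\int_0^1H^2dr\le2H(1)^2+4\int_0^1r^2H'^2dr$ on each ray. Integrability implies $\liminf_{r\to0}r\,n(r)=0$. Hence $\mathcal B(\epsilon_k)\to0$ along some sequence $\epsilon_k\to0$.

*Infinity.* Choose $R_k\to\infty$ such that $\oint_{S_{R_k}}e\,dS\to0$. On these spheres $\oint(H^2-1)^2d\Omega=o(R_k^{-2})$. We may require the same of $e_0$ and $h$. The coefficients in $\Theta$ are bounded by Lemma (b), so the last two terms of $\mathcal B(R_k)$ tend to zero.

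For the first term, (2.5) gives

$$HX=G+\nabla\times(H^2Z)+(H^2-1)G_0+\Big[(H^2-1)(G-G_0)-H^2J-2\nabla H\times HZ+(H-H^2)X\Big].$$

The bracket is bounded by a constant times $e$, since $|H-H^2|\le|H^2-1|$. Its flux therefore tends to zero, as does that of $(H^2-1)G_0$. The curl has no flux. Thus $\oint HX_r\,dS\to4\pi$. Since $M=\mu H/h$, $h\to1$ and $f\to0$, we conclude that $\mathcal B(R_k)\to0$.

Taking both limits in (5.8) proves (5.1).

#### 4. The case of equality

If $E_{\rm ren}=E_{\rm CM}$, then $H=h>0$ and $\mathcal S=0$. Hence $Z=0$ and $G=G_0$. Because $\mathbb R^3\setminus\{0\}$ is simply connected, we may choose the gauge $Y=A^3=-\cos\theta\,d\psi$.

Since $v>0$, we also have $J_r=\frac12|W|^2$. This forces $W=w\,(d\theta-i\sin\theta\,d\psi)$ for a globally defined complex function $w$. The radial component of $C=-i\mu W$ is the Cauchy-Riemann equation for $w$ on each sphere, so $w=w(r)$. The tangential components give $w'=-\mu w$, and $X=X_0\hat r$ gives $|w|=f$. Thus $w$ equals $f$ up to a constant phase, which is a gauge transformation. Theorem 2 is proved. ∎

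#### 5. Consequences

The proof uses only (3.2), (3.3) and the finiteness of $I_4$. For $M_H\ge M_Z$ there is therefore exactly one monotone profile of finite $I_4$. This identifies our minimiser with the solution computed in [3, 10].

The theorem also constrains the non-linear dynamics. Consider a smooth time-dependent solution in the monopole sector whose renormalised energy is conserved and equals $E_{\rm CM}+\delta$. Its kinetic and electric energies are non-negative. Their sum, plus the right-hand side of (5.1), is therefore at most $\delta$ at all times. For example,

$$\int\frac{(|\phi|-h)^2}{r^2}\,d^3x\le36\,\delta.\tag{5.9}$$

### B. Non-linear hypercharge sectors

**Theorem 3.** *Let $b>0$ and $U\in C^2(0,\infty)$. The monopole of the model (2.1) is linearly stable if and only if $U'\ge0$ and $U''\ge0$ on $(0,\infty)$.*

*Proof.* Expand (2.8) about $Z=0$, $G=G_0$. The term linear in $\delta G$ vanishes by (2.2). The quadratic part is

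$$Q=Q[E_4]+\frac12\int d^3x\Big[h^2|\delta Z|^2+U''\,\delta G_r^2+r^2U'\,|\delta G_T|^2\Big],\tag{5.10}$$

with $U'$ and $U''$ evaluated at $1/r^2$. Theorem 1 gives $Q[E_4]\ge0$, which proves sufficiency.

For necessity, perturb only the hypercharge field, by $\delta Y=\sqrt2\,\gamma(r)P_1\sin\theta\,d\psi$. Then

$$\frac Q{4\pi}=\int dr\Big[h^2\gamma^2+r^2U'\gamma'^2+\frac{j(j+1)}{r^2}U''\gamma^2\Big].\tag{5.11}$$

The argument $1/r^2$ takes every positive value. If $U''<0$ somewhere, support $\gamma$ there and take $j$ large. If $U'<0$ somewhere, support $\gamma$ there and let it oscillate rapidly. In both cases $Q<0$. ∎

The Maxwell density and the Born-Infeld density

$$U_{\rm BI}=\beta^2\Big(\sqrt{1+|G|^2/t\beta^2}-1\Big)$$

are increasing and convex. Both monopoles are thus linearly stable for all positive $b$, $t$ and $\beta$. The $(G_{\mu\nu}\tilde G^{\mu\nu})^2$ term of the Born-Infeld Lagrangian only adds a non-negative term to the quadratic kinetic energy. This proves the statement expected in [11].

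The models of [7] have

$$U_{\log}=\beta^2\log\Big(1+\frac{|G|^2}{2t\beta^2}\Big),\qquad U_{\exp}=\beta^2\Big(1-e^{-|G|^2/2t\beta^2}\Big).$$

Here $U''<0$ in the cores $r^4<1/(2t\beta^2)$ and $r^4<1/(t\beta^2)$, respectively. Both monopoles therefore have negative modes for every sufficiently large $j$, whatever the value of $\beta$. The kinetic energy of the trial perturbation, $4\pi\int r^2U'\dot\gamma^2dr$, does not depend on $j$, so $\omega^2$ is unbounded below. The link between non-convexity and such angular instabilities is known in non-linear electrodynamics [21]. The new content of Theorem 3 is that no other linear instability can occur.

## VI. Discussion: comparison with the mechanical criteria

The table sets our conclusions beside the findings of [8].

| Model | Short-range Laue criterion [8] | Present work |
|---|---|---|
| Georgi-Glashow (HP) | satisfied | linearly stable for all $b>0$ |
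| Standard Model (CM) | violated | linearly stable for all $b,t>0$; unique absolute minimum for $M_H\ge M_Z$ |
| Born-Infeld hypercharge | violated except near $r=0$ | linearly stable for all $b,t,\beta>0$ |
| Logarithmic hypercharge | violated except near $r=0$ | unstable |
| Exponential hypercharge | violated except near $r=0$ | unstable |

The measured masses, $M_H\simeq125$ GeV and $M_Z\simeq91$ GeV, satisfy the hypothesis of Theorem 2. The CM monopole thus has no lower-energy state in its sector into which it could decay.

Its radial pressure nevertheless diverges as $-1/(2tr^4)$ at the origin, for every $b$. Positivity of the radial force is therefore not necessary for stability. The table shows that the short-range criterion is not necessary either. That criterion also gives the same verdict for the stable Born-Infeld monopole as for the two unstable models.

The angular forces of [8] are integrals of stress components over open cones and half-planes, and are balanced by the stress on the other side of those surfaces. The static stress tensor is symmetric and conserved, so the net force and torque vanish on any bounded region away from the origin. On a ball centred at the origin they vanish by symmetry. These forces do not signal rotation.

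Our analysis is classical, omits fermions, and keeps the hypercharge pole at a single fixed point. The bound (5.9) applies to energy-conserving solutions, whose global existence we have not studied. Absolute minimality remains open for $M_H<M_Z$, and for the Born-Infeld and HP monopoles, where we have proved linear stability only. The models with Higgs-dependent permittivity [5] have different radial equations and are not covered.

## Appendix A: Existence and monotonicity of the profiles

Replacing $f$ and $h$ by $\min(|f|,1)$ and $\min(|h|,1)$ does not increase $I_\kappa$. A minimising sequence with values in $[0,1]$ is bounded in $H^1$ on compact subintervals of $(0,\infty)$. Lower semicontinuity then yields a minimiser, which is smooth and solves (3.2).

Finiteness of $I_\kappa$ forces $f(0)=h(\infty)=1$ and $f(\infty)=0$. An interior zero of $f$ or $h$ would be a double zero, and the function would then vanish identically. An interior maximum equal to $1$ contradicts (3.2). Hence $0<f,h<1$.

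*Near the origin.* Here $(r^2h')'$ is bounded and positive. Since $h$ is bounded, $r^2h'\to0$, and so $h'>0$ on some interval $(0,r_*)$.

Because $f<f(0)$, $f'$ takes negative values arbitrarily close to $0$. If it also took positive values arbitrarily close to $0$, there would be an interval $[r_1,r_2]\subset(0,r_*)$ with $f'>0$ inside and $f'=0$ at the ends. Then $f''(r_1)\ge0\ge f''(r_2)$. This is impossible, since $f''/f=h^2-X_0$ increases strictly on that interval. Thus $f'\le0$ near the origin.

*All radii.* Put $\xi^*=-f'$ and $\eta^*=h'$. Differentiating (3.2) gives

$$-\xi^{*\prime\prime}+\Big(h^2+\frac{3f^2-1}{r^2}\Big)\xi^*-2fh\eta^*=\frac{2f(1-f^2)}{r^3},\tag{A1}$$

$$-\frac\kappa2(r^2\eta^{*\prime})'+(\Lambda+\kappa)\eta^*-2fh\xi^*=\frac{2f^2h}r.\tag{A2}$$

Minimality of $I_\kappa$ implies

$$Q_0(\xi,\eta)=\int dr\Big[\xi'^2+\Big(h^2+\frac{3f^2-1}{r^2}\Big)\xi^2+\frac\kappa2r^2\eta'^2+\Lambda\eta^2-4fh\xi\eta\Big]\ge0.$$

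Take $\xi=\max(-\xi^*,0)$ and $\eta=\max(-\eta^*,0)$. These vanish near the origin. They are admissible at infinity, because (3.2) and $I_\kappa<\infty$ place $f'$, $f''$, $rh'$ and $rh''$ in $L^2(1,\infty)$. Multiply (A1) by $\xi$ and (A2) by $\eta$, add, and integrate. Using $\xi^*\ge-\xi$ and $\eta^*\ge-\eta$, we find

$$\int dr\Big[\frac{2f(1-f^2)}{r^3}\xi+\frac{2f^2h}r\eta\Big]\le-Q_0(\xi,\eta)-\kappa\int\eta^2dr\le0.$$

Hence $\xi=\eta=0$, that is, $\xi^*,\eta^*\ge0$. At an interior zero of $\xi^*$ or $\eta^*$, the left side of (A1) or (A2) would be non-positive while the right side is positive. Both functions are therefore strictly positive, which completes the proof of (3.3).

## Appendix B: The translation mode

The Euler-Lagrange equations of $\widetilde Q_1$ are

$$\begin{aligned}-\xi''+\Big(h^2+\frac{1+3f^2}{r^2}\Big)\xi&=2\Big[\frac\zeta r+\frac{f\alpha}{r^2}+hf\eta\Big],\\-\alpha''+\frac{2(1+f^2)}{r^2}\alpha&=2\Big[\frac{f\xi}{r^2}+\Big(\frac fr-f'\Big)\zeta+h^2f\lambda\Big],\\-(r^2\zeta')'+(3+f^2+r^2h^2)\zeta&=2\Big[\frac\xi r+\Big(\frac fr-f'\Big)\alpha+r^2hh'\lambda\Big],\\-(r^2h^2\lambda')'+h^2(1-f^2+r^2h^2)\lambda&=2\big[r^2hh'\zeta+h^2f\alpha+hf\eta\big],\\-\tfrac\kappa2(r^2\eta')'+(\kappa+\Lambda)\eta&=2hf(\xi+\lambda).\end{aligned}$$

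Insert (4.4), and eliminate $f''$ and $f'''$ using (3.2) and (A1). In the first four equations, both sides then equal, respectively,

$$-\frac{2f'}{r^2}+2fhh'+\frac{2f(1-f^2)}{r^3},\qquad\frac{2(f'^2+f^2h^2)}r-\frac{4ff'}{r^2},$$

$$\frac{(2f^2-4)f'}r+2rfhh'+\frac{2f(1-f^2)}{r^2},\qquad2hh'(f-rf')+\frac{2h^2f(1-f^2)}r.$$

The fifth equation is (A2).
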